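\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cut}{\backslash\!\!\backslash}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Virtual fibering, geodesic boundary, and pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
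We ask whether the virtual fibering theorem holds for compact hyperbolic $3$--manifolds with totally geodesic boundary, with endperiodic maps as the monodromies. We prove that it does whenever the boundary has a collar of a certain universal width. We also prove that it fails in general: for a family of reflection groups, the obstruction is the absence of a Hamiltonian cycle.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be an incompressible surface embedded in a closed hyperbolic $3$--manifold $M$. When $S$ is transverse to a pseudo-Anosov flow, dynamics can be used to study the geometry of $M$ and of the cut manifold $M\cut S$. This paper is about which surfaces, and which cut manifolds, can be brought within reach of these methods by passing to a finite cover.

For closed manifolds the model is Agol's virtual fibering theorem \cite{Ago08,Ago13}. It says that the relations between a pseudo-Anosov map and the geometry of its mapping torus apply, up to finite covers, to every closed hyperbolic $3$--manifold. A parallel theory has recently been developed for surfaces that are not fibers. Huang and Taylor \cite{HT} estimate the geometry of $M$ from the closed stable and unstable leaves on a transverse surface. Field, Kent, Kim, Leininger, Loving, and Whitfield \cite{FKLL1,FKLL2,Whi} estimate volumes and lengths in a manifold with totally geodesic boundary, provided that it is the compactified mapping torus of an endperiodic map.

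One would like a virtual fibering theorem for this theory too. Agol's theorem applies once the boundary components have been cooriented so as to minimize the Thurston norm. But such a coorientation need not exist, and it never does if the boundary is connected. The problem is whether one can be found in a finite cover.

\subsection*{Results}

All manifolds and surfaces in this paper are orientable. Let $N$ be a compact hyperbolic $3$--manifold with nonempty totally geodesic boundary. Its \emph{collar width} $w(N)$ is half the length of the shortest geodesic arc that meets $\partial N$ perpendicularly at both ends. If $N$ is connected, we call it \emph{virtually endperiodic} when some finite cover is the compactified mapping torus of an endperiodic map.

A nonempty closed incompressible surface $S\subset M$ is \emph{acylindrical} if every component of $M\cut S$ has a hyperbolic metric with totally geodesic boundary. That metric is unique, and we use it to define $w(M\cut S)$. Embedded totally geodesic surfaces are examples. We allow $S$ to be disconnected or separating.

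The first theorem gives virtual fibering under a single geometric hypothesis.

\begin{thm}[Wide collars]\label{thm:wide}
There is a universal constant $r_0$ with the following property. Let $S$ be an acylindrical surface in a closed hyperbolic $3$--manifold $M$, with $w(M\cut S)\ge r_0$. Then there is a finite cover $\wh M\to M$ in which the full preimage $\wh S$ of $S$ satisfies:
\begin{enumerate}
\item $\wh S$ is almost transverse to a pseudo-Anosov suspension flow, and
\item every component of $\wh M\cut\wh S$ is an endperiodic mapping torus.
\end{enumerate}
In particular, every compact connected hyperbolic $3$--manifold $N$ with totally geodesic boundary and $w(N)\ge r_0$ is virtually endperiodic.
\end{thm}

The constant does not depend on the genus or the number of components of $S$, nor on any volume or injectivity radius. It matters that $\wh S$ is the full preimage, since this is what makes the complementary pieces finite covers of the original ones.

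\smallskip
The second theorem shows that with no such hypothesis the answer can depend on delicate combinatorics. Let $T$ be a simplicial triangulation of the $2$--sphere, with dual cubic graph $T^*$. Label each edge $e$ of $T$ by an integer $n_e\ge4$. Truncating the vertices of $T$ gives a hyperbolic polyhedron with dihedral angle $\pi/n_e$ along $e$ and right angles along the truncation faces. Reflections in the other faces define a commensurability class of manifolds with totally geodesic boundary, which we call the manifolds \emph{of type} $(T,n)$; see Section~\ref{sec:poly}. The labeling is \emph{large} if $\sum_e 1/n_e<1$.

\begin{thm}[Hamiltonian cycles]\label{thm:ham}
For a simplicial triangulation $T$ of the $2$--sphere, the following are equivalent:
\begin{enumerate}
\item for some large labeling $n$, the manifolds of type $(T,n)$ are virtually endperiodic;
\item the graph $T^*$ has a Hamiltonian cycle.
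\end{enumerate}
\end{thm}

Tutte's non-Hamiltonian graph \cite{Tut} then gives counterexamples to virtual fibering. The obstruction also rules out flows and foliations of any kind considered here.

\begin{thm}[Failure of virtual fibering]\label{thm:fail}
There are infinitely many commensurability classes of compact hyperbolic $3$--manifolds $N$ with totally geodesic boundary that are not virtually endperiodic. Moreover, in no finite cover of the double of $N$ is the full preimage of $\partial N$ almost transverse to a pseudo-Anosov flow, or a union of leaves of a taut foliation.
\end{thm}

\begin{remark}
We do not compute $r_0$ or bound the degree of the cover in Theorem~\ref{thm:wide}. We also do not classify the virtually endperiodic manifolds with thin collars. By Theorem~\ref{thm:ham}, a classification would have to distinguish the Hamiltonian cubic polyhedral graphs from the others.
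\end{remark}

\subsection{Connections to the literature}

The closest earlier result is Agol's criterion for virtual fibering \cite{Ago08}, which produces depth one foliations in finite covers of sutured manifolds that are already taut. Landry, Minsky, and Taylor \cite{LMT1,LMT2} relate those foliations to suspension flows. We use these results to pass from tautness to dynamics. What is new here is the construction of a taut coorientation in a finite cover, and the obstruction to finding one.

Hamiltonian cycles have appeared near this subject before. Jankiewicz, Norin, and Wise \cite{JNW} use non-Hamiltonian graphs to show that a particular Morse theoretic method cannot prove virtual fibering for certain finite volume right-angled reflection groups. Those groups do virtually fiber, while in Theorem~\ref{thm:fail} the conclusion itself fails. Lodge, Luo, and Mukherjee \cite{LLM} use Hamiltonian cycles to decide when a kissing reflection group is a mating.

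Several of our tools are classical. The link between tautness and divergence-free vector fields goes back to Sullivan \cite{Sul}, and straightening to Gromov and Thurston. The cut locus of a geodesic boundary was studied by Kojima \cite{Koj}. The combinatorial area in Section~\ref{sec:poly} is Casson's; see \cite{Lac}.

\subsection{Proof strategy and outline of paper}

Section~\ref{sec:back} reduces all three theorems to questions about the Thurston norm.

For Theorem~\ref{thm:wide}, we certify tautness by a divergence-free vector field of norm at most one that is a unit normal along the boundary. Each boundary component is then a source or a sink, and the flux has to be carried from sources to sinks. There are three steps. In Section~\ref{sec:arcs} we use the Lov\'asz local lemma to choose a well separated family of arcs, one leaving each small patch of the boundary. These arcs lift to a forest in the universal cover. In Section~\ref{sec:signs} we deduce from subgroup separability that, in a finite cover, we may prescribe for each arc whether its ends lie on boundary components of the same sign. With this freedom, every patch can dispose of its flux exactly while no arc carries very much. The last step, also in Section~\ref{sec:signs}, thickens the arcs to a vector field.

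Section~\ref{sec:poly} treats the reflection groups using normal surfaces. The main theorems are assembled in Section~\ref{sec:end}, and Section~\ref{sec:ex} gives examples.

\section{Background}\label{sec:back}

\subsection{Transverse surfaces and endperiodic maps}

A surface is \emph{almost transverse} to a pseudo-Anosov flow if it can be isotoped to be transverse to a dynamic blowup of the flow. The flow then coorients the surface.

Let $L$ be a connected surface of infinite type, without boundary and with finitely many ends, none of them planar. A homeomorphism of $L$ is \emph{endperiodic} if each end is attracting or repelling for some power. Its mapping torus is the interior of a compact manifold, which we call an \emph{endperiodic mapping torus}. The fibers and the boundary components together form a taut depth one foliation. We refer to \cite[Section 2]{LMT1} for details.

\subsection{Tautness}

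For a closed oriented surface $F$, let $\chi_-(F)$ be the sum of $|\chi|$ over the components that are not spheres. The Thurston norm $x$ of an integral second homology class is the least value of $\chi_-$ on an embedded representative, and it extends to a seminorm on real homology \cite{Thu}. A cooriented surface whose components have negative Euler characteristic is \emph{taut} if it realizes the norm of its class. In that case no nonempty union of its components is nullhomologous.

Let $N$ be a compact hyperbolic $3$--manifold with totally geodesic boundary, possibly disconnected. A coorientation of $\partial N$ divides it into an outward part $\partial_+N$ and an inward part $\partial_-N$. We record this by the \emph{sign} $\sigma=\pm1$ on $\partial_\pm N$. The two parts represent the same class in $H_2(N)$, and we call $N$ \emph{taut} if both realize its norm. Equivalently,
\[
x([\partial_+N])=\tfrac12|\chi(\partial N)|.
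\]
This holds for $N$ exactly when it holds for each component.

We use the following known results. Here $M$ is a closed hyperbolic $3$--manifold.

\begin{theorem}\label{th:known}\leavevmode
\begin{enumerate}
\item Endperiodic mapping tori are taut. A union of compact leaves of a cooriented taut foliation of $M$ is taut, and so is a surface almost transverse to a pseudo-Anosov flow on $M$. \textup{(Thurston \cite{Thu}, Mosher \cite{Mos}; see also \cite{LMT1,LMT2}.)}
\item The Thurston norm is multiplied by the degree under pullback to a finite cover. \textup{(Gabai \cite[Corollary 6.13]{Gab}.)}
\item Every finitely generated subgroup of $\pi_1(M)$ is an intersection of finite index subgroups. Every nonzero class in $H^1(M;\mathbb Z)$ pulls back, in some finite cover, to the closure of a fibered cone. \textup{(Agol \cite[Theorem 5.1]{Ago08}, \cite{Ago13}.)}
\item A taut surface in $M$ whose class lies in the closure of a fibered cone is almost transverse to the suspension flow of that cone. If none of its components is a fiber, then spinning a fiber about it exhibits each complementary component as an endperiodic mapping torus. \textup{(Landry--Minsky--Taylor \cite{LMT2}, \cite[Section 2]{LMT1}.)}
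\end{enumerate}
\end{theorem}

If $S$ is taut in $M$, then $M\cut S$ is taut, because a surface in $M\cut S$ homologous to $\partial_+(M\cut S)$ is homologous to $S$ in $M$. The converse is also standard, and we include it in the next proof.

\begin{proposition}[From tautness to flows]\label{prop:flows}
Let $S\subset M$ be a cooriented acylindrical surface such that $N=M\cut S$ is taut. Then conclusions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:wide} hold in some finite cover.
\end{proposition}

\begin{proof}
We first show that $S$ is taut in $M$. Choose a linear functional $\xi\le x$ on $H_2(N;\R)$ with $\xi([\partial_\pm N])=|\chi(S)|$. It must take the value $|\chi(S_i)|$ on both copies in $\partial N$ of each component $S_i$ of $S$. The differences of these copies span the kernel of $H_2(N)\to H_2(M)$, so $\xi$ vanishes on that kernel. Hence a surface that is disjoint from $S$ and represents $k[S]$ has $\chi_-\ge k|\chi(S)|$.

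Let $F$ be an incompressible norm-minimizing representative of $[S]$ without sphere components. Isotope it so that the curves of $F\cap S$ are essential in both surfaces. The oriented sum $F_k$ of $F$ with $k$ parallel copies of $S$ has no sphere components, so $\chi_-(F_k)=\chi_-(F)+k|\chi(S)|$. Each $F\cap S_i$ is nullhomologous in $S_i$, and so is the jump locus of an integer function on $S_i\ssm F$. Once $k$ exceeds the oscillation of this function, $F_k$ has a component parallel to $S_i$. For large $k$ we can therefore isotope $F_k$ off $S$, and
\[
(k+1)|\chi(S)|\le\chi_-(F)+k|\chi(S)|.
\]
Thus $S$ is taut.

By parts (2) and (3) of Theorem~\ref{th:known}, in some finite cover the preimage of $S$ is taut and its class lies in the closure of a fibered cone. No component is a fiber, since otherwise the complementary pieces would be products. Now apply part (4).
\end{proof}

\subsection{Calibrations}

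\begin{lemma}\label{lem:calib}
Let $N$ be a compact hyperbolic $3$--manifold with cooriented totally geodesic boundary. Suppose that $X$ is a smooth divergence-free vector field with $|X|\le1$ that restricts on $\partial N$ to the unit normal given by the coorientation. Then $N$ is taut.
\end{lemma}

\begin{proof}
Contracting the volume form with $X$ gives a closed $2$--form $\omega$ of norm at most one. Its integral over $\partial_\pm N$ is the area $2\pi|\chi(\partial_\pm N)|$. So it is enough to show that $\int_F\omega\le2\pi\chi_-(F)$ for every closed connected oriented surface $F\subset N$.

Spheres are nullhomotopic. If $F$ has positive genus, a connected degree $d$ cover of $F$ has a one-vertex triangulation with $2d|\chi(F)|+2$ triangles. The universal cover of each component of $N$ is convex in $\HH^3$, so we can straighten these triangles inside $N$. This gives $d\int_F\omega\le\pi(2d|\chi(F)|+2)$. Divide by $d$ and let $d\to\infty$.
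\end{proof}

\section{Arcs through the cut locus}\label{sec:arcs}

In this section and the next, $S\subset M$ is acylindrical and $N=M\cut S$ has its metric with totally geodesic boundary. Let $t\colon N\to\R$ be the distance to $\partial N$, which we call \emph{height}, and let $D$ be its maximum.

We fix a parameter $h\ge2$, assume that $w(N)>h$, and set
\[
\eta=1/\cosh h.
\]
The region $\{t<w(N)\}$ is a collar with metric $dt^2+\cosh^2t\,ds^2_{\partial N}$. In particular, a path of length $\eta$ in $\partial N$ has length one when raised to height $h$. The letter $C$ denotes absolute constants, which never depend on $M$, $S$, or $h$.

Passing to a finite cover of $M$ changes neither $D$ nor $w(N)$. Only finitely many nontrivial free homotopy classes in $N$ contain a loop of length at most $10D$, and they are nontrivial in the residually finite group $\pi_1(M)$. After passing to a regular cover we may therefore assume:
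\begin{equation}\label{eq:long}
\text{every essential loop in $N$ has length greater than $10D$.}
\end{equation}

\subsection{The cut locus}

For $y\in\partial N$, let $\gamma_y$ be the inward normal geodesic from $y$, stopped at the last time that it realizes the distance to $\partial N$. Its length lies between $w(N)$ and $D$.

The universal cover of a component of $N$ is bounded by a locally finite family of planes in $\HH^3$. A point equidistant from two of them lies on their \emph{bisector}, the plane whose reflection exchanges them. For $y$ outside a set of measure zero, the far endpoint of $\gamma_y$ is joined to $\partial N$ by exactly one other shortest segment $\gamma_{\iota(y)}$. The involution $\iota$ is locally given by reflection in a bisector, so it preserves area. We only use points $y$ where it is defined. Set
\[
a_y=\gamma_y\cup\gamma_{\iota(y)},\qquad a_y^\uparrow=a_y\cap\{t\ge h\}.
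\]
The arc $a_y$ has length at most $2D$, and its lifts join distinct boundary planes. By \eqref{eq:long}, its endpoints cannot be joined in $\partial N$ by a path of length at most $D$.

The segments $\gamma_y$ fill $N$ and are disjoint apart from their far endpoints. The map $(y,s)\mapsto\gamma_y(s)$ has Jacobian $\cosh^2s$. So for every Borel set $U\subset N$,
\begin{equation}\label{eq:fubini}
\int_{\partial N}\length(a_y\cap U)\,dy=2\int_U\frac{d\mathrm{vol}}{\cosh^2t}.
\end{equation}

The point of the next estimate is that it does not depend on the length of the arc.

\begin{lemma}\label{lem:near}
Let $0<\epsilon\le1/2$. For each $y$, the set of $y'\in\partial N$ with $d(a_y^\uparrow,a_{y'}^\uparrow)<\epsilon$ has area at most $C\epsilon\eta^2$.
\end{lemma}

\begin{proof}
Let $U$ be the $2\epsilon$--neighborhood of $a_y^\uparrow$. For each such $y'$, the intersection $a_{y'}\cap U$ has length at least $\epsilon$. The set $U$ is covered by the balls of radius $3\epsilon$ about the points of $a_y$ at heights $h+k\epsilon$, for integers $k\ge0$. There are at most two balls for each $k$, so
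\[
\int_U\frac{d\mathrm{vol}}{\cosh^2t}\le C\epsilon^3\sum_{k\ge0}e^{-2h-2k\epsilon}\le C\epsilon^2\eta^2 .
\]
Apply \eqref{eq:fubini} and divide by $\epsilon$.
\end{proof}

\subsection{A separated family}

Choose a maximal $\eta$--separated set $z_1,\dots,z_q$ in $\partial N$, for its intrinsic metric. The open disks $B_i$ of radius $\eta/2$ about these points are disjoint and embedded, and each has area at least $\pi\eta^2/4$.

We use the Lov\'asz local lemma \cite{EL} in the following form. Consider finitely many events, each determined by some of a family of independent random variables. Suppose that for each event $A$, the events that share a variable with $A$, including $A$ itself, have probabilities summing to at most $1/4$. Then with positive probability no event occurs. This is the general local lemma \cite[Lemma 5.1.1]{AS} with weights $2\Pr(A)$.

\begin{proposition}[Separated arcs]\label{prop:sep}
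There is an absolute constant $0<\epsilon\le1/2$ for which one can choose points $y_i\in B_i$ so that the arcs $a_i=a_{y_i}$ satisfy:
\begin{enumerate}
\item $d(a_i^\uparrow,a_j^\uparrow)\ge\epsilon$ whenever $i\ne j$;
\item the $2q$ endpoints of the arcs are pairwise at least $\epsilon\eta$ apart in $\partial N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the points $y_i\in B_i$ independently and uniformly. For $i\ne j$, let $A_{ij}$ be the event that (1) fails for this pair. Condition on $y_i$. Since the disks $B_j$ are disjoint, Lemma~\ref{lem:near} gives
\[
\sum_{j\ne i}\Pr(A_{ij})\le\frac{C\epsilon\eta^2}{\pi\eta^2/4}.
\]
Fix $\epsilon$ so that the right side is at most $1/8$. An event sharing a variable with $A_{ij}$ has $i$ or $j$ as one of its indices. The local lemma therefore gives a choice satisfying (1).

Suppose that endpoints of different arcs were joined in $\partial N$ by a path shorter than $\epsilon\eta$. Raising the path to height $h$ would contradict (1). We have already seen that the two endpoints of a single arc are far apart, so (2) holds.
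\end{proof}

From now on $\epsilon$ and the arcs $a_i$ are fixed. The arcs are embedded and pairwise disjoint. Regard them as arcs in $M$ and set
\[
K=S\cup a_1\cup\dots\cup a_q\subset M.
\]

\begin{proposition}[No relations]\label{prop:forest}
If $\sinh w(N)>4/(\epsilon\eta)$, then every component of $K$ is $\pi_1$--injective in $M$.
\end{proposition}

\begin{proof}
Form a graph whose vertices are the planes in $\wt M$ that cover components of $S$, and whose edges are the lifts of the arcs $a_i$. We show by ping-pong that it is a forest. Then each component of the preimage of $K$ is simply connected, which proves the proposition.

Suppose that there is an embedded cycle, with vertices $P_k$ indexed cyclically. Every vertex plane separates $\wt M$, so the edges of the cycle all lie in one component of the preimage of $N$. View that component as a convex subset of $\HH^3$.

Let $Q_k$ be the bisector of $P_{k-1}$ and $P_k$. It bounds closed half-spaces $H_k^-\supset P_{k-1}$ and $H_k^+\supset P_k$. A plane at distance $d>0$ from $P_k$ projects orthogonally to a disk in $P_k$ whose radius $\rho$ satisfies $\sinh\rho\,\sinh d=1$. The half-space beyond that plane has the same projection. Hence $H_k^-$ and $H_{k+1}^+$ project to disks in $P_k$ of radius at most $1/\sinh w(N)<\epsilon\eta/4$.

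Each arc leaves its endpoints perpendicularly and runs straight to the bisector. So these two disks contain the endpoints on $P_k$ of the two adjacent edges of the cycle. The endpoints are at least $\epsilon\eta$ apart, by Proposition~\ref{prop:sep}(2) and \eqref{eq:long}. The disks are therefore disjoint, and so are $H_k^-$ and $H_{k+1}^+$. It follows that $H_{k+1}^+\subset H_k^+$. The inclusion is strict, since only the second half-space contains $P_k$. This is impossible around a cycle.
\end{proof}

\section{Signs and flux}\label{sec:signs}

We keep the notation of Section~\ref{sec:arcs} and assume the hypothesis of Proposition~\ref{prop:forest}. Our goal is to build the vector field required by Lemma~\ref{lem:calib} in a finite cover.

\subsection{Prescribing signs}

\begin{lemma}\label{lem:cover}
Given any $s_1,\dots,s_q\in\{\pm1\}$, there is a finite cover $\wh M\to M$ and a coorientation of the preimage $\wh S$ with the following property. For every lift of $a_i$ to $\wh M\cut\wh S$, the signs at its two endpoints have product $s_i$.
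\end{lemma}

\begin{proof}
Define a double cover of $K$ as follows. Over each component of $S$, the two sheets are the two coorientations. Each of them assigns a sign to every arc endpoint on that component, and the two sheets assign opposite signs. Along $a_i$, connect the sheets so that the product of the signs at the ends is $s_i$. We need a finite cover of $M$ in which this double cover becomes trivial over the whole preimage of $K$. A section is then the desired coorientation.

Let $K_0$ be a component of $K$ over which the double cover is nontrivial. It determines an index two subgroup $H<\pi_1(K_0)$. By Proposition~\ref{prop:forest}, both are finitely generated subgroups of $\pi_1(M)$. By Theorem~\ref{th:known}(3), some finite index subgroup $G_0<\pi_1(M)$ satisfies $G_0\cap\pi_1(K_0)=H$. Choose a finite index normal subgroup contained in all of these groups $G_0$, and let $\wh M$ be the corresponding cover. The double cover is trivial over one component of the preimage of each $K_0$. Since $\wh M\to M$ is regular, it is trivial over all of them.
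\end{proof}

\subsection{Routing flux in a graph}

The next lemma tells us which signs to prescribe.

\begin{lemma}\label{lem:route}
Let $\Gamma$ be a finite graph without loops in which no component is a tree. Give its vertices weights $m_v\in[0,m]$. Then there are signs $s_e$ on the edges, and numbers $f(e,v)\in[-2m,2m]$ for each edge $e$ and endpoint $v$, such that
\[
\sum_{e\ni v}f(e,v)=m_v
\qquad\text{and}\qquad
f(e,v')=-s_e\,f(e,v)
\]
for every vertex $v$ and every edge $e$ joining $v$ to $v'$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is connected. Choose a spanning tree and an edge $e_0$ outside it, with endpoints $v_0$ and $v_1$. Root the tree at $v_0$. Begin with $f=0$ off the tree, and choose arbitrary signs on the edges off the tree other than $e_0$.

Process the vertices from the leaves toward the root. When we reach $v$, each edge $e$ to a child $v'$ already has a value $f(e,v')\in[-m,m]$. Taking these edges one at a time, set $f(e,v)=\pm f(e,v')$ so that the running remainder $m_v-\sum f(e,v)$ stays in $[-m,m]$. This is possible because we can always subtract a number with the same sign as the current remainder. Our choices define the signs $s_e$. If $v\ne v_0$, assign the final remainder to the end at $v$ of the edge to its parent.

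All the conditions now hold, except that a remainder $\mu\in[-m,m]$ is left at $v_0$. Consider the cycle that follows the tree from $v_0$ to $v_1$ and returns along $e_0$, and let $e_1$ be its first edge. We define a correction $g$ on this cycle. Put $g(e_1,v_0)=\mu/2$, and propagate it along the cycle by requiring that $g(e,v')=-s_e\,g(e,v)$ on tree edges and that the two values at each vertex other than $v_0$ sum to zero. This gives $g(e_0,v_1)=\pm\mu/2$. Put $g(e_0,v_0)=\mu/2$ and choose $s_{e_0}$ so that the edge relation holds on $e_0$. Then $f+g$ has the required properties.
\end{proof}

We apply this to the following graph $\Gamma$. Its vertices are $1,\dots,q$. For each $i$, choose $j(i)$ so that $z_{j(i)}$ is within $\eta$ of $\iota(y_i)$, and let the arc $a_i$ be an edge from $i$ to $j(i)$. There are no loops, because the endpoints of $a_i$ are far apart. Each component has as many edges as vertices, so it is not a tree.

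For the weights, choose a smooth partition of unity $\{\lambda_v\}$ on $\partial N$ with $\lambda_v$ supported within $2\eta$ of $z_v$. Put
\[
m_v=\int_{\partial N}\lambda_v\le C\eta^2 .
\]
Take $s_e$ and $f$ from Lemma~\ref{lem:route}, so that $|f|\le C\eta^2$. Let $\wh N=\wh M\cut\wh S$ be the manifold with cooriented boundary that Lemma~\ref{lem:cover} provides for these signs.

\subsection{The vector field}

We need the following form of the Poincar\'e lemma with compact supports. There is an absolute constant $R\ge3$ such that:
\begin{itemize}
\item[$(*)$] if $g$ is a smooth function of integral zero, supported within distance $3$ of $p\in\HH^3$, then $g=\dv V$ for a smooth vector field $V$ supported within distance $R$ of $p$, with $|V|\le C\sup|g|$.
\end{itemize}
To see this, put the ball in a fixed coordinate cube and integrate in one variable at a time, as in the usual proof. Each step is bounded in the supremum norm.

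\begin{proposition}[Taut covers]\label{prop:taut}
If $h$ exceeds an absolute constant, then $\wh N$ is taut.
\end{proposition}

\begin{proof}
Assume that $h>R+2$. By \eqref{eq:long}, the $R$--ball about a point of height at least $h$ is embedded, and it lies in $\{t>1\}$. Fix a smooth radial function on $\HH^3$ of integral one, supported in a unit ball. For a point $p$ of height at least $h$, let $\delta_p$ be the copy of this function centered at $p$.

\smallskip\noindent\emph{Collecting the flux.}
Let $p_v=\gamma_{z_v}(h)$. Choose a smooth function $\psi\colon\R\to[0,1]$ with $|\psi'|\le2$ that equals $1$ on $(-\infty,h-1]$ and $0$ on $[h,\infty)$. In the collar define
\[
Z_v=\frac{\psi(t)\lambda_v}{\cosh^2t}\,\partial_t,
\qquad\text{so that}\qquad
\dv Z_v=\frac{\psi'(t)\lambda_v}{\cosh^2t}.
\]
This divergence has integral $-m_v$, is at most $C\eta^2$ in absolute value, and is supported within distance $3$ of $p_v$. By $(*)$ there is a field $Y_v$, supported within $R$ of $p_v$, with $|Y_v|\le C\eta^2$ and
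\[
\dv(Z_v+Y_v)=-m_v\delta_{p_v}.
\]

\smallskip\noindent\emph{Moving the flux.}
On each arc $a_i$, mark the points of heights $h,h+1,h+2,\dots$. Suppose that the arc is the edge $e$ of $\Gamma$ from $v$ to $v'$. List $p_v$, then the marked points in order along the arc, and then $p_{v'}$. Consecutive points $p,p'$ in this list are at most $2$ apart. Apply $(*)$ to each difference $\delta_p-\delta_{p'}$, using a marked member of the pair as the center. The sum $W_e$ of the resulting fields satisfies
\[
\dv W_e=\delta_{p_v}-\delta_{p_{v'}}.
\]

Lift $\Gamma$ and all these fields to $\wh N$, keeping the same notation. A lifted vertex $v$ has the sign $\sigma_v$ of its boundary component. A lifted edge $e$ from $v$ to $v'$ satisfies $\sigma_v\sigma_{v'}=s_e$. Define
\[
X=\sum_v\sigma_v(Z_v+Y_v)+\sum_{e\colon v\to v'}\sigma_vf(e,v)\,W_e .
\]
The edge relation in Lemma~\ref{lem:route} says that $-\sigma_vf(e,v)=\sigma_{v'}f(e,v')$. Therefore
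\[
\dv X=\sum_v\sigma_v\Big(-m_v+\sum_{e\ni v}f(e,v)\Big)\delta_{p_v}=0.
\]

\smallskip\noindent\emph{Bounding the norm.}
The sum $\sum_v\sigma_vZ_v$ equals $\sigma\psi(t)\cosh^{-2}t\;\partial_t$. Its norm is at most $1$ everywhere, and is less than $1/2$ where $t\ge1$.

The rest of $X$ vanishes where $t\le1$. It is a sum of fields of norm at most $C\eta^2$, each supported within $R+1$ of a marked point. Here we use that $p_v$ is within $1/2$ of the first marked point of $a_v$. Each marked point is used for at most three of these fields.

A ball of radius $R+1$ in $N$ meets at most $C$ of the arcs $a_i^\uparrow$, because they are $\epsilon$--separated. It contains at most $C$ marked points of each arc, because $t$ is $1$--Lipschitz. The same count holds in $\wh N$, since such balls project injectively by \eqref{eq:long}. So the rest of $X$ has norm at most $C\eta^2$. This is less than $1/2$ once $h$ exceeds an absolute constant.

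Then $|X|\le1$, and $X=\sigma\partial_t$ on the boundary. Lemma~\ref{lem:calib} applies to $-X$.
\end{proof}

\section{Combinatorial arguments: polyhedra and Hamiltonian cycles}\label{sec:poly}

\subsection{The manifolds}

Let $T$ be a simplicial triangulation of the $2$--sphere with vertex set $V$ and with $\tau$ triangles. Given labels $n_e\ge4$, put $\theta_e=\pi/n_e$ and $\Theta=\sum_e\theta_e$. Truncate the vertices of $T$. The resulting simple polyhedron has a hexagon for each triangle and a \emph{truncation face} for each vertex. Assign the angle $\theta_e$ to each original edge $e$, and $\pi/2$ to each new edge.

By Andreev's theorem \cite{RHD}, a simple polyhedron with at least six faces and assigned angles in $(0,\pi/2]$ is realized by a compact hyperbolic polyhedron if three conditions hold. The angle sums must be greater than $\pi$ at vertices, less than $\pi$ around prismatic $3$--circuits, and less than $2\pi$ around prismatic $4$--circuits.

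In our case every vertex has two right angles. Since $T$ is simplicial, a prismatic $3$--circuit passes only through hexagons, so its sum is at most $3\pi/4$. A $4$--circuit with four right angles would alternate between two truncation faces and two hexagons. The hexagons would then share the edge joining the truncation faces, so the circuit would not be prismatic. Hence the hyperbolic polyhedron $P$ exists.

Let $G$ be the group generated by the reflections in the hexagons. The union of the $G$--translates of $P$ is a convex set bounded by planes, and each plane is tiled by copies of a single truncation face. A manifold \emph{of type} $(T,n)$ is the quotient of this set by a torsion-free, orientation-preserving subgroup of finite index in $G$. Such manifolds exist by Selberg's lemma. Any two are commensurable, and their connected finite covers are again of type $(T,n)$.

Let $N$ be one of them. It is tiled by copies of $P$. A closed surface in the interior of $N$ is \emph{normal} if it meets each tile in disks, and meets each hexagon in arcs that join distinct original edges. The \emph{area} of one of these disks $\Delta$ is
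\[
\area(\Delta)=\sum(\pi-\theta_e)-2\pi,
\]
where the sum runs over the crossings of $\partial\Delta$ with edges $e$. There are at least three crossings, so the area is positive. The angles around each interior edge of the tiling add to $2\pi$. Hence the areas of the disks of a normal surface $F$ add to $-2\pi\chi(F)$, and $F$ has no sphere components.

The truncation face at $v\in V$ has hyperbolic area
\[
\alpha_v=\sum_{e\ni v}(\pi-\theta_e)-2\pi>0 .
\]
By Euler's formula,
\begin{equation}\label{eq:total}
\sum_{v\in V}\alpha_v=2\pi(\tau-2)-2\Theta .
\end{equation}

\subsection{The obstruction}

\begin{proposition}[Norm deficit]\label{prop:deficit}
Suppose that $T^*$ has no Hamiltonian cycle and that the labeling is large. For every manifold $N$ of type $(T,n)$ and every coorientation of $\partial N$,
\[
x([\partial_+N])\le\frac{\tau-3}{\tau-2-\Theta/\pi}\cdot\frac{|\chi(\partial N)|}{2}<\frac{|\chi(\partial N)|}{2}.
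\]
In particular, $N$ is not taut.
\end{proposition}

\begin{proof}
In each tile, the coorientation assigns a sign to every vertex of $T$. Call an edge \emph{mixed} if its ends have different signs. Each hexagon has either no mixed edges or two, and in the second case we join their midpoints by an arc. On the boundary of a tile these arcs form disjoint simple closed curves, which we fill with disjoint disks. The disks fit together to form a normal surface $F$ separating $\partial_+N$ from $\partial_-N$. With the appropriate orientation, $F$ represents $[\partial_+N]$.

Fix a tile. Its curves correspond to disjoint embedded cycles in $T^*$. Suppose that there are $c$ of them, of total length $\ell\le\tau$. The disks in the tile have total area at most $\pi(\ell-2c)$. If $c=1$, then $\ell\le\tau-1$, because the cycle is not Hamiltonian. If $c\ge2$, then $\ell-2c\le\tau-4$. If $c=0$, the area is zero. In every case the area is at most $\pi(\tau-3)$.

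If $N$ has $k$ tiles, then $\chi_-(F)\le k(\tau-3)/2$. By \eqref{eq:total}, we have $|\chi(\partial N)|=k(\tau-2-\Theta/\pi)$. This proves the first inequality, and the second holds because $\Theta<\pi$.
\end{proof}

\subsection{Taut coorientations from Hamiltonian cycles}

Now suppose that $T^*$ has a Hamiltonian cycle. It divides $V$ into sets $V_+$ and $V_-$, and we put $\sigma_v=\pm1$ on $V_\pm$. The other edges of $T^*$ are chords of the cycle. The chords on its two sides are dual to the subgraphs $T_+$ and $T_-$ induced by $V_+$ and $V_-$, and these subgraphs are trees.

Call edges $e\in T_+$ and $e'\in T_-$ \emph{linked} if the endpoints of their chords alternate along the cycle. The two triangles containing $e'$ have distinct third vertices, both in $V_+$, which we call the \emph{apexes} of $e'$. The chord dual to $e$ divides its side of the cycle into two disks, and $e$ divides $T_+$ in the same way. Therefore
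\begin{equation}\label{eq:linked}
\text{$e$ is linked with $e'$ if and only if $e$ separates the apexes of $e'$ in $T_+$.}
\end{equation}
In particular, every edge of $T_-$ is linked with some edge. By symmetry, so is every edge of $T_+$.

For an edge $e$ of $T_+\cup T_-$, let $l_e\ge1$ be the number of edges linked with it. For the other edges of $T$, put $l_e=1$. Given a common multiple $b$ of these numbers, define
\begin{equation}\label{eq:labels}
n_e=b/l_e .
\end{equation}

\begin{proposition}\label{prop:hamtaut}
Suppose that the labeling \eqref{eq:labels} satisfies $n_e\ge4$ and $\Theta\le\pi$. Then every manifold $N$ of type $(T,n)$ is taut, when $\partial_\pm N$ is the union of the truncation faces that come from $V_\pm$.
\end{proposition}

The proof rests on an inequality in a single tile. For a set $A$ of edges, write $\theta(A)=\sum_{e\in A}\theta_e$. For $U\subset V$, write $\alpha^\sigma(U)=\sum_{v\in U}\sigma_v\alpha_v$.

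\begin{lemma}\label{lem:tile}
We have $\alpha^\sigma(V)=0$. If $\Delta$ is a normal disk in $P$ and $U$ is the set of vertices of $T$ on one side of it, then $\alpha^\sigma(U)\le\area(\Delta)$.
\end{lemma}

\begin{proof}
Both $\theta(T_+)$ and $\theta(T_-)$ equal $\pi/b$ times the number of linked pairs. Edges joining $V_+$ to $V_-$ cancel in $\alpha^\sigma(V)$, and the tree $T_\pm$ has $|V_\pm|-1$ edges. Hence $\alpha^\sigma(V)=2\theta(T_-)-2\theta(T_+)=0$.

Put $U_\pm=U\cap V_\pm$. If $U_+$ is empty, then $\alpha^\sigma(U)\le0$. If $U_-=V_-$, then $\alpha^\sigma(U)=-\alpha^\sigma(V\ssm U)\le0$. Since $\area(\Delta)>0$, we may assume that neither happens.

Let $A$ be the set of edges with an endpoint in $U_-$ and no endpoint in $U_+$. Let $B$ be the set of edges with both endpoints in $U_+$. The curve $\partial\Delta$ crosses every edge with exactly one endpoint in $U$. Comparing the contributions of each edge gives
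\begin{align*}
\tfrac12\big(\area(\Delta)-\alpha^\sigma(U)\big)
&\ge\sum_{e\in A}(\pi-\theta_e)-\sum_{e\in B}(\pi-\theta_e)+\pi\big(|U_+|-|U_-|-1\big)\\
&=\pi\big(|A|-|U_-|\big)+\pi\big(|U_+|-|B|-1\big)+\theta(B)-\theta(A).
\end{align*}

Both integers in parentheses on the last line are nonnegative. For the first, root $T_-$ at a vertex outside $U_-$, and observe that the edge from each vertex of $U_-$ to its parent lies in $A$. For the second, note that $B$ is the edge set of a forest on the nonempty set $U_+$. If either integer is positive we are done, since $\theta(A)\le\Theta\le\pi$.

Suppose that both vanish. Then $A\subset T_-$, and $U_+$ spans a subtree of $T_+$. Let $e'\in A$ have the endpoint $v\in U_-$. The edge from $v$ to an apex of $e'$ is not in $T_-$, so it is not in $A$. This forces both apexes to lie in $U_+$. By \eqref{eq:linked}, every edge linked with $e'$ lies in $B$. Counting linked pairs now gives $\theta(A)\le\theta(B)$.
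\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hamtaut}]
Since $\alpha^\sigma(V)=0$, the surfaces $\partial_+N$ and $\partial_-N$ have the same Euler characteristic. Let $F$ be an incompressible norm-minimizing representative of their class, without sphere components. As $N$ is irreducible, we may isotope $F$ to be normal.

The cycle $\partial_+N-F$ bounds a $3$--chain. Its multiplicity is an integer function $u$ on $N\ssm F$ that equals $1$ on $\partial_+N$, equals $0$ on $\partial_-N$, and jumps by one across $F$. Fix a tile. For each disk $\Delta$ of $F$ in it, let $U_\Delta$ be the set of vertices on the side toward which $u$ jumps up. As functions on $V$, the indicator of $V_+$ and the sum of the indicators of the sets $U_\Delta$ differ by a constant. Lemma~\ref{lem:tile} gives
\[
\sum_{v\in V_+}\alpha_v=\sum_\Delta\alpha^\sigma(U_\Delta)\le\sum_\Delta\area(\Delta).
\]
Summing over the tiles, we get $|\chi(\partial_+N)|\le\chi_-(F)$.
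\end{proof}

\section{Endgame: proofs of the three theorems}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Take $\epsilon$ from Proposition~\ref{prop:sep}, and then fix $h$ large enough for Proposition~\ref{prop:taut}. Choose $r_0>h$ with $\sinh r_0>4\cosh(h)/\epsilon$. None of these choices depends on $M$ or $S$.

Suppose that $w(M\cut S)\ge r_0$, and pass to a cover satisfying \eqref{eq:long}. The hypothesis of Proposition~\ref{prop:forest} holds, so Proposition~\ref{prop:taut} gives a further cover and a coorientation of the full preimage of $S$ for which the cut manifold is taut. Proposition~\ref{prop:flows} then gives (1) and (2).

For the last statement, let $M$ be the double of $N$ and let $S=\partial N$. Each component of $\wh M\cut\wh S$ is a finite cover of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Suppose that $T^*$ is not Hamiltonian and that $n$ is large. By Proposition~\ref{prop:deficit}, no manifold of type $(T,n)$ is taut for any coorientation. By Theorem~\ref{th:known}(1), none is an endperiodic mapping torus. Since the class is closed under finite covers, none is virtually endperiodic.

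Suppose instead that $T^*$ is Hamiltonian. For $b$ sufficiently large, \eqref{eq:labels} is a large labeling with all labels at least $4$. By Proposition~\ref{prop:hamtaut}, each manifold $N$ of this type has a taut coorientation. Use it to coorient $\partial N$ in the double of $N$. The second copy of $N$ receives the opposite signs, so it is taut too. Now Proposition~\ref{prop:flows} shows that $N$ is virtually endperiodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Tutte's graph \cite{Tut} is planar, cubic, and $3$--connected. It has $69$ edges and no Hamiltonian cycle. Its dual $T$ is a simplicial triangulation of the sphere. Give every edge the same label $k\ge70$, and let $N_k$ be a manifold of this type. The labeling is large, so $N_k$ is not virtually endperiodic.

Suppose that, in a finite cover of the double, the preimage of $\partial N_k$ were almost transverse to a pseudo-Anosov flow or were a union of leaves of a taut foliation. In the second case, pass to a further cover in which the foliation is cooriented. By Theorem~\ref{th:known}(1) the preimage is taut, and hence so is each complementary piece. These pieces are finite covers of $N_k$, which contradicts Proposition~\ref{prop:deficit}.

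Finally, by Mostow rigidity for the doubles, commensurable manifolds with totally geodesic boundary have isometric universal covers. The isometry group of $\wt N_k$ is discrete, since it permutes the endpoints of the shortest common perpendiculars between boundary planes, and these form a discrete set not contained in a plane. It also acts cocompactly, so the orders of its torsion elements are bounded. But it contains a rotation of order $k$. Hence each commensurability class contains $N_k$ for only finitely many $k$.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Separating surfaces}

Let $N_1$ and $N_2$ have connected totally geodesic boundaries of the same genus, with collars of width at least $r_0$. See \cite{Ken} for constructions of manifolds with wide collars. Glue them by any homeomorphism. By Thurston's hyperbolization theorem, the result is a closed hyperbolic manifold $M$ containing an acylindrical surface $S$. This surface is nullhomologous, so it is not almost transverse to any pseudo-Anosov flow on $M$. Nevertheless, Theorem~\ref{thm:wide} makes its entire preimage almost transverse to a suspension flow in a finite cover, whatever the gluing map.

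\subsection{The smallest manifolds}

Kojima and Miyamoto \cite{KM} showed that the compact hyperbolic $3$--manifolds with totally geodesic boundary of least volume are those built from two regular truncated tetrahedra with dihedral angle $\pi/6$. Their boundaries are connected, so they are not themselves endperiodic mapping tori.

\begin{corollary}
The compact hyperbolic $3$--manifolds with totally geodesic boundary of least volume are virtually endperiodic.
\end{corollary}

\begin{proof}
Let $T$ be the boundary of a tetrahedron. For a Hamiltonian cycle of $T^*$, each of $T_+$ and $T_-$ is a single edge, so $l_e=1$ for every $e$. Take $b=6$. Then $P$ is the regular truncated tetrahedron with angle $\pi/6$, and $\Theta=\pi$. By Proposition~\ref{prop:hamtaut} and the doubling argument in the proof of Theorem~\ref{thm:ham}, the manifolds of this type are virtually endperiodic.

Since $P$ is regular, the universal cover of a manifold of least volume carries the same tiling. Both deck groups have finite index in the symmetry group of that tiling, so the manifolds are commensurable. A connected finite cover of an endperiodic mapping torus is again one, and the corollary follows.
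\end{proof}

\end{document}
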